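\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{E}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dle}{\mathrel{\dot\leq}}
\newcommand{\dge}{\mathrel{\dot\geq}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\lat}{\mathsf{lat}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{The Diversity--Multiplexing--Constellation Tradeoff\\ of Space--Time Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate--diversity tradeoff limits space--time codes over a fixed constellation, and the diversity--multiplexing tradeoff limits codes whose constellation is unconstrained. We determine the optimal diversity gain of the multiblock Rayleigh fading channel when the constellation has $\mathsf{SNR}^\alpha$ points. The two classical tradeoffs are the edges $\alpha\to0$ and $\alpha=1$ of the resulting formula. We also determine the optimum over QAM. The two optima coincide when there are at least as many receive as transmit antennas. With fewer, QAM suffers an additional loss, which at minimal delay no constellation can avoid. The QAM optimum is attained by rounding a randomly precoded division algebra code. Delay $n_t+n_r-1$ always suffices for this, minimal delay suffices when $\alpha\leq1/n_t$, and decoding takes $O(\log\mathsf{SNR})$ arithmetic operations. A similar decoder preserves the maximum likelihood diversity gain of space--time codes constructed from sum-rank codes.
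\end{abstract}

\begin{IEEEkeywords}
Diversity--multiplexing tradeoff, lattice reduction, rate--diversity tradeoff, space--time codes, sum-rank codes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{wo} tradeoffs guide space--time code design at high SNR: the rate--diversity tradeoff \cite{TSC,EH,LK} and the diversity--multiplexing tradeoff \cite{ZT}. Shehadeh and Kschischang \cite{SK} attained the first with minimal delay over multiple fading blocks. They compared their codes in simulation with cyclic division algebra (CDA) codes, which attain the second using far larger constellations. Behind this comparison lies a question that neither tradeoff answers: at a given multiplexing gain, how much diversity must be given up for a given reduction in constellation size? This paper makes three contributions to that question.

1) We find the optimal diversity gain as a joint function of the multiplexing gain and the growth exponent $\alpha$ of the constellation, for any numbers of antennas and fading blocks. We do so both for arbitrary constellations with long delay and for QAM. The result contains both classical tradeoffs. It shows that QAM is optimal throughout if and only if $n_r\geq n_t$, and that nothing exceeds the QAM curve at minimal delay.

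2) We attain the QAM curve by multiplying a CDA codeword by a random matrix and rounding its entries. For $\alpha\leq1/n_t$ this works at minimal delay, where the codes are therefore optimal among all codes over all constellations.

3) We show that lattice reduction decodes these codes without loss of diversity. It does the same for the Gaussian and Eisenstein integer codes of \cite{SK}, which answers, at the level of diversity gain, the question of low-complexity decoding raised there. We also show that, with random bases and delay at least $n_t+n_r-1$, the Gaussian integer codes of \cite{SK} lie on the QAM curve.

Two ranges of delay are not settled. For $1/n_t<\alpha<1$, our proof of achievability can require more than minimal delay. For $n_r<n_t$, we do not determine the optimum over non-QAM constellations at each finite delay above the minimum.

Section \ref{S-main} states the result and discusses earlier work. Sections \ref{S-all} and \ref{S-qam} treat arbitrary constellations and QAM, respectively. Section \ref{S-code} constructs the codes, and Section \ref{S-dec} decodes them and completes the proof. Section \ref{S-end} lists some open questions.

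\section{Setting, Problem Statement, and Main Result}\label{S-main}

\subsection{Channel Model}

There are $n_t$ transmit antennas, $n_r$ receive antennas, and $L$ fading blocks of duration $T$. We abbreviate $n_t$ to $n$. A codeword is a matrix $X=[X_1\ \cdots\ X_L]$ with $X_\ell\in\C^{n\times T}$, and the receiver observes
\begin{equation*}
Y_\ell=\sqrt\rho\,H_\ell X_\ell+W_\ell,\qquad \ell=1,\dots,L,
\end{equation*}
where $\rho$ is the SNR. The entries of the $H_\ell$ and $W_\ell$ are independent standard complex Gaussians, and only the receiver knows the $H_\ell$. Codewords are equally likely and satisfy $\E\|X\|^2\leq LT$, where $\|\cdot\|$ is the Frobenius norm. The codeword error probability is $P_e$, under maximum likelihood (ML) decoding unless another decoder is named. As in \cite{SK}, \emph{minimal delay} means $T=n$.

Products such as $HX$ are taken block by block. We write $\G=\mathbb{Z}[\imath]$ and $x^+=\max\{x,0\}$. The relation $a\lesssim b$ means $a=O(b)$ as $\rho\to\infty$, and $a\dle b$ means $a\leq\rho^{o(1)}b$. The two-sided versions are $\asymp$ and $\doteq$.

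\begin{definition}[Scheme]
Let $0<\alpha\leq1$ and $0<r\leq\min\{n\alpha,n_r\}$. An \emph{$(r,\alpha)$-scheme} is a family of codes $\mathcal X_\rho\subseteq\mathcal A_\rho^{n\times LT}$ with
\begin{equation*}
|\mathcal A_\rho|\lesssim\rho^\alpha,\qquad|\mathcal X_\rho|\dge\rho^{LTr}.
\end{equation*}
It is a \emph{QAM scheme} if the $\mathcal A_\rho$ are uniformly bounded subsets of $c\rho^{-\alpha/2}\G$ for some constant $c$. Its \emph{diversity gain} is $\liminf(-\log P_e/\log\rho)$. The suprema of the diversity gain over all schemes and over QAM schemes are denoted by $d_T(r,\alpha)$ and $d_T^{\mathsf{QAM}}(r,\alpha)$.
\end{definition}

Let $D_k$ be the piecewise linear function through the points $(i,(k-i)(n_r-i))$ for $0\leq i\leq\min\{k,n_r\}$, continued by zero to the right.

\begin{theorem*}[Outage Exponent \cite{ZT}]
If $G$ is an $n_r\times k$ standard complex Gaussian matrix and $x>0$, then
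\begin{equation}\label{ZT}
\Pr\left(\det(I+\rho G^\dagger G)\leq\rho^x\right)\doteq\rho^{-D_k(x)}.
\end{equation}
\end{theorem*}

\subsection{The Three-Way Tradeoff and Some Consequences}

Relative to uncoded signalling, an $(r,\alpha)$-scheme has \emph{redundancy}
\begin{equation*}
q=L(n\alpha-r).
\end{equation*}
Errors will become likely when the blocks together lose more than $q$ degrees of freedom. For a loss $e\in[0,n\alpha]$ in one block, define two costs
\begin{align*}
\psi_\cut(e)&=\min_k D_k(k\alpha-e),\\
\psi_\lat(e)&=\min\Big\{\psi_\cut(e),\ \min_k\big(kn_r-n(k\alpha-e)\big)^+\Big\},
\end{align*}
where $k$ ranges over the integers with $e/\alpha\leq k\leq n$. We call $D_k(k\alpha-e)$ a \emph{row term} and $(kn_r-n(k\alpha-e))^+$ a \emph{column term}. For $\bullet\in\{\cut,\lat\}$, put
\begin{equation}\label{curve}
d_\bullet(r,\alpha)=\inf\Big\{\sum_{\ell=1}^L\psi_\bullet(e_\ell)\ \Big|\ \sum_{\ell=1}^Le_\ell>q\Big\}.
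\end{equation}

\begin{theorem}[Diversity--Multiplexing--Constellation Tradeoff]\label{main}
The following hold for all $n_t$, $n_r$, $L$, $r$, and $\alpha$.
\begin{itemize}
\item[(a)] For every $T$, $d_T\leq d_\cut$. If $Lr/\alpha$ is not an integer, then $d_T\to d_\cut$ as $T\to\infty$.
\item[(b)] For every $T$, $d_T^{\mathsf{QAM}}\leq d_\lat$. Equality holds if $T\geq n$ and
\begin{equation}\label{delay}
T\geq n+n_r-1,\quad T(1-\alpha)\geq n-1,\quad\text{or }\alpha=1.
\end{equation}
\item[(c)] If $T=n$, then $d_T\leq d_\lat$.
\end{itemize}
\end{theorem}

Convexity gives $D_k(x)\leq(kn_r-\max\{k,n_r\}x)^+$. Hence a column term is no smaller than the corresponding row term when $n_r\geq n$ or $k=n$. This yields the first of two immediate consequences.

\begin{corollary}
If $n_r\geq n$, $T\geq n$, and \eqref{delay} holds, then $d_T=d_T^{\mathsf{QAM}}=d_\cut$ for every $r$.
\end{corollary}

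\begin{corollary}[Minimal Delay]
If $T=n$, and $\alpha\leq1/n$ or $n_r=1$, then $d_T=d_T^{\mathsf{QAM}}=d_\lat$ for every $r$.
\end{corollary}

At $\alpha=1$, both costs equal $D_n(n-e)$. Both curves then equal $LD_n(r)$, which is the diversity--multiplexing tradeoff, so larger constellations bring nothing more. If instead $r=R\alpha$ and $\alpha\to0$, every term with index $k$ tends to $kn_r$. Both curves then tend to
\begin{equation*}
n_r\big(\lfloor L(n-R)\rfloor+1\big),
\end{equation*}
which is the rate--diversity tradeoff for $T\geq n$.

As an example, take $L=1$ and $n_t=n_r=2$. The optimum is $D_2(r)$ for $r\leq\alpha$, and $\min\{D_2(r),2(1+\alpha-r)\}$ for $r>\alpha$. For $T\geq3$, the smallest constellation exponent with which $D_2(r)$ can be reached is therefore
\begin{equation*}
\alpha=\begin{cases}
r,&0<r\leq2/3,\\
1-r/2,&2/3\leq r\leq1,\\
r/2,&1\leq r\leq2.
\end{cases}
\end{equation*}
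In particular, it is not monotone in $r$.

The two curves differ whenever $n_r<n$. For small $\alpha$ and $0<q<\alpha$, we have
\begin{equation*}
d_\cut=n_r-n_r(\alpha-q),\qquad d_\lat=n_r-n(\alpha-q).
\end{equation*}
By parts (b) and (c), exceeding $d_\lat$ requires both a constellation other than QAM and a delay other than $n$.

\subsection{Existing Results}

For unconstrained constellations, Zheng and Tse \cite{ZT} found the optimal tradeoff for $T\geq n+n_r-1$. CDA codes extend this to $T\geq n$ \cite{Elia,Lu}. For fixed constellations, the optimal diversity gain is of Singleton type \cite{TSC,EH,LK,Chuang}. It is attained at minimal delay in \cite{SK} by means of linearized Reed--Solomon codes \cite{MP}.

Between these extremes, the results known to us concern particular codes. They include analyses of uncoded QAM and permutation codes \cite{ZT,TV}, bounds for several algebraic constructions \cite{Allerton}, and integer codes designed for finite precision \cite{HV}. We know of no earlier determination of the optimum for $0<\alpha<1$.

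Several of our tools are borrowed. The row terms come from the subset outage events of the multiple-access channel \cite{TVZ}. Lemma \ref{CZ} uses the Calder\'on--Zygmund decomposition in the manner of Stein's reverse weak-type inequality \cite{Stein}. Our averaging over lattices follows the idea of Loeliger \cite{Loeliger}. The decoder adapts the regularized lattice-reduction decoder of Jald\'en and Elia \cite{JE}. Lattice reduction was applied to rank-metric space--time codes by Puchinger et al.\ \cite{Puchinger}.

\section{Arbitrary Constellations}\label{S-all}

A codeword $X$ \emph{collides} under $H$ if some other codeword $X'$ satisfies $\sqrt\rho\,\|H(X-X')\|\leq C$, where $C$ is a constant. ML decoding then fails with probability bounded away from zero when $X$ is sent. Each converse will therefore be a lower bound on the probability of a collision.

\subsection{A Collision Bound}

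\begin{lemma}[Collision Bound]\label{CZ}
Let $0\leq k_1,\dots,k_L\leq n$ and $\nu=n_r\sum_\ell k_\ell$. Consider a list of $K\geq2$ tuples $X=(X_1,\dots,X_L)$ with $X_\ell\in\C^{n\times k_\ell}$ and $\|X\|\lesssim1$. For a suitable constant $C$, a uniformly chosen member of the list collides with probability $\gtrsim\min\{1,K\rho^{-\nu}\}/\log\rho$.
\end{lemma}

\begin{proof}
Assume $\nu>0$, the other case being trivial. Write $H_\ell=[G_\ell\ B_\ell]U_\ell$, where $U_\ell$ is Haar unitary, $G_\ell$ has $k_\ell$ columns, and $G_\ell,B_\ell$ are standard Gaussian, all independent. Both $G=(G_\ell)$ and the images $HX$ lie in $\C^\nu$.

Let $\Delta$ be the difference of two members. Choose a matrix with $k_\ell$ orthonormal columns whose span contains the columns of $\Delta_\ell$, and multiply it by $U_\ell$. Let $P_\ell$ be the first $k_\ell$ rows of the product and $P'_\ell$ the others. Then $H\Delta=0$ when $G$ equals the point $G^\Delta$ with blocks $-B_\ell P'_\ell P_\ell^{-1}$. Consequently,
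\begin{equation}\label{lip}
\|H\Delta\|\lesssim\|G-G^\Delta\|.
\end{equation}
The law of $G^\Delta$ does not depend on $\Delta$. It lies in the cube $[-\frac12,\frac12)^{2\nu}$ with a fixed positive probability. Let $K_X$ count the members $X'\neq X$ for which $G^{X-X'}$ lies in this cube, so that $\E K_X\gtrsim K$.

Fix $B$ and $U$, and let $\delta\asymp\rho^{-1/2}$ be a power of two. Call a dyadic subcube of side $\eta\geq\delta$ \emph{heavy for $X$} if it contains at least $(\eta/\delta)^{2\nu}$ of the $K_X$ points, counted with multiplicity. Every such point lies in a heavy cube of side $\delta$. A maximal heavy cube other than the whole cube contains fewer than $(2\eta/\delta)^{2\nu}$ points, because its parent is not heavy. The union $\Omega_X$ of the heavy cubes therefore satisfies
\begin{equation}\label{vol}
\operatorname{vol}\Omega_X\geq\min\{1,K_X(\delta/2)^{2\nu}\}\gtrsim\frac{K_X}{K}\min\{1,K\rho^{-\nu}\}.
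\end{equation}

Now also fix $G$ and $\eta$. Call $X$ \emph{crowded} if $G$ lies in a cube of side $\eta$ that is heavy for $X$. By \eqref{lip}, at least $(\eta/\delta)^{2\nu}$ other images then lie within $C_1\eta$ of $HX$, for a constant $C_1$. Use $6C_1\delta$ as the collision distance, and call a member \emph{isolated} if it does not collide.

If $\eta\leq6\delta$, every crowded member collides. If $\eta>6\delta$, a ball of radius $C_1\eta$ contains at most
\begin{equation*}
(1+\eta/3\delta)^{2\nu}\leq\tfrac12(\eta/\delta)^{2\nu}
\end{equation*}
isolated images. Each isolated crowded image then has at least $\frac12(\eta/\delta)^{2\nu}$ colliding images within $C_1\eta$, while each colliding image has at most that many isolated ones within $C_1\eta$. Double counting shows that there are at most twice as many crowded members as colliding members.

Summing over the $O(\log\rho)$ values of $\eta$, the number of $X$ with $G\in\Omega_X$ is $O(\log\rho)$ times the number that collide. The density of $G$ is bounded below on the cube, so taking expectations and using \eqref{vol} finishes the proof.
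\end{proof}

\subsection{Upper Bounds}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}(a) and (c)]
Fix $e_1,\dots,e_L$ with $\sum e_\ell>q$. In each block, choose a term attaining the minimum in $\psi_\cut(e_\ell)$ for part (a), or in $\psi_\lat(e_\ell)$ for part (c). Let $k_\ell$ be its index, put $x_\ell=k_\ell\alpha-e_\ell$, and call the block a row block or a column block accordingly. Column blocks occur only when $T=n$.

At least half of the codewords satisfy $\|X\|^2\leq2LT$. We give each of these a label in every block.

In a row block, let $G_\ell$ be the first $k_\ell$ columns of $H_\ell$, and condition on $\det(I+\rho G_\ell^\dagger G_\ell)\leq\rho^{x_\ell+\epsilon}$. By \eqref{ZT}, this has probability $\dge\rho^{-D_{k_\ell}(x_\ell)}$. The signal received from the first $k_\ell$ antennas then ranges over a set that splits into $O(\rho^{T(x_\ell+\epsilon)})$ cells of unit diameter. Label the codeword by its cell and by its other $n-k_\ell$ rows. There are $O(\rho^{T(n\alpha-e_\ell+\epsilon)})$ labels.

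In a column block, label the codeword by its last $n-k_\ell$ columns. There are $O(\rho^{T(n\alpha-e_\ell-x_\ell)})$ labels.

Group the codewords that have the same labels in all blocks. Since $\sum e_\ell>q$, for small $\epsilon$ most of them lie in groups of size at least $2\rho^{n\sum'x_\ell}$, where $\sum'$ runs over the column blocks. Within a group, the row blocks contribute $O(1)$ to the received distance, and the column blocks differ only in their first $k_\ell$ columns.

The channels of the column blocks are independent of the conditioning and of the labels. Lemma \ref{CZ} therefore gives a conditional collision probability $\dge\rho^{-\sum'(k_\ell n_r-nx_\ell)^+}$. Multiplying by the probability of the conditioning bounds the diversity gain by $\sum\psi_\bullet(e_\ell)$.
\end{proof}

\subsection{Long Delay}

\begin{proof}[Proof of the limit in Theorem \ref{main}(a)]
For each of the $nLT$ positions, draw $\lceil\rho^\alpha\rceil$ independent points uniformly from the disc of radius $n^{-1/2}$. The constellation is the union of these lists. Each of $\lceil\rho^{LTr}\rceil$ codewords picks an independent uniform index into every list.

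Consider one column of two codewords. Their indices differ exactly on a given set $S$ of antennas with probability at most $\rho^{-(n-|S|)\alpha}$. In that case the difference $a\in\C^S$ is bounded and has bounded density, so
\begin{equation*}
\E\exp(-\rho\|H_{\ell,S}\,a\|^2/4)\lesssim\det(I+\rho H_{\ell,S}^\dagger H_{\ell,S})^{-1},
\end{equation*}
where $H_{\ell,S}$ consists of the columns of $H_\ell$ in $S$. Define $e_\ell\in[0,n\alpha]$ by
\begin{equation*}
\rho^{e_\ell}=\max_S\rho^{|S|\alpha}\det(I+\rho H_{\ell,S}^\dagger H_{\ell,S})^{-1}.
\end{equation*}
Columns are independent, so the Chernoff and union bounds give an average error probability $\lesssim\rho^{T(\sum e_\ell-q)}$ for fixed $H$. Repeated codewords are counted as errors here and can be deleted.

By \eqref{ZT}, $\Pr(e_\ell\geq e)\dle\rho^{-\psi_\cut(e)}$. Hence, for each $\epsilon>0$, some scheme has diversity gain at least the smaller of $T\epsilon$ and the infimum of $\sum\psi_\cut(e_\ell)$ over $\sum e_\ell>q-2\epsilon$.

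Suppose $q/\alpha$ is not an integer and $\epsilon$ is small. Then the minimizing indices satisfy $\alpha\sum k_\ell>q$, since $\alpha\sum k_\ell>q-2\epsilon$. We can therefore raise the $e_\ell$ by $O(\epsilon)$, keeping $e_\ell\leq k_\ell\alpha$, until their sum exceeds $q$. This changes the cost by $O(\epsilon)$. Let $T\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{QAM Constellations}\label{S-qam}

Throughout this section, $\psi$ means $\psi_\lat$.

\subsection{Background on Lattice Points}

Fix $M\doteq\rho^\alpha$. For the channel matrix $H$ of one block, let
\begin{equation*}
E=\{a\in\C^n\mid\|a\|^2+\rho\|Ha\|^2\leq M\},\qquad N=|E\cap\G^n|.
\end{equation*}
The points of $E\cap\G^n$ are the QAM differences that the receiver cannot resolve.

A complex subspace $V$ is \emph{rational} if it is spanned by points of $\G^n$. Its \emph{height} $h(V)\geq1$ is the covolume of $V\cap\G^n$ in $V$. If $\dim V=k$, let $H_V$ be $H$ times an orthonormal basis of $V$. This is an $n_r\times k$ standard Gaussian matrix. The squared semi-axes $b_1,\dots,b_k$ of $E\cap V$ have product
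\begin{equation*}
v(V)=M^k/\det(I+\rho H_V^\dagger H_V).
\end{equation*}
Let $V_E$ be the span of $E\cap\G^n$. Let $m_i$ be the least $m$ for which $mE$ contains $i$ points of $\G^n$ independent over $\C$. We use three classical facts, whose constants depend only on $n$.

\begin{itemize}
\item[(F1)] $N\asymp\prod_{i=1}^n\max\{1,m_i^{-2}\}$ \cite{BHW}.
\item[(F2)] $N\gtrsim v(V)/h(V)$ for every rational $V$, and $N\asymp v(V_E)/h(V_E)$. This follows from (F1), applied within $V$, and Minkowski's second theorem.
\item[(F3)] There are $O(h^n)$ rational subspaces of height at most $h$ \cite{Schmidt}.
\end{itemize}

Using the semi-axes of $E\cap V_E$ and a large constant $C_0$, put
\begin{equation*}
w=C_0\prod_i\max\{1,b_i\},\qquad\bar w=C_0M^{\dim V_E}.
\end{equation*}
Then $N\leq w\leq\bar w$ by (F2). Moreover, any $\Delta\in\G^{n\times T}$ whose columns lie in $E$ satisfies
\begin{equation}\label{detw}
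\det(I+\Delta\Delta^\dagger)\lesssim w/C_0.
\end{equation}

\subsection{Tail Bounds}

We begin with the optimization that the union bound will produce. Fix $0<e\leq n\alpha$ with $n\alpha-e<n_r$, and set
\begin{equation*}
\gamma=1-\alpha,\qquad u_k=e+k\gamma,\qquad j=\lceil e/\alpha\rceil.
\end{equation*}
Note that $u_k\leq k$ if and only if $k\geq j$. Let $f_k$ be the piecewise linear function equal to $u(n_r-k+u)$ at the integers $u$. For $0\leq u\leq k$ we have $f_k(u)\leq D_k(k-u)$, with equality if $k-u\leq n_r$. For an integer $\tau$, define
\begin{equation*}
F_\tau(k,u)=f_k(u)+\tau(u_k-u).
\end{equation*}

\begin{lemma}\label{LP}
Let $j\leq k\leq n$.
\begin{itemize}
\item[(i)] $F_n(k,u)\geq\psi(e)$ for $u_k\leq u\leq\min\{k,u_n\}$.
\item[(ii)] If \eqref{delay} holds, then $F_T(k,u)\geq\psi(e)$ for $u_j\leq u\leq u_k$. If $T\geq n+n_r-1$, this holds for $0\leq u\leq u_k$.
\end{itemize}
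\end{lemma}

\begin{proof}
For $j\leq i\leq n$, the value $F_\tau(i,u_i)$ is a row term. The value $F_n(i,i)=in_r-n(i\alpha-e)$ is nonnegative because $n_r>n\alpha-e$, so it is a column term. Both are thus at least $\psi(e)$. We also have
\begin{equation}\label{step}
F_\tau(i+1,u)-F_\tau(i,u)=\tau\gamma-u.
\end{equation}

Suppose that $u$ is an integer with $u_i\leq u\leq u_{i+1}$, where $j\leq i<n$. Put $\sigma=n_r-i+2u-1$. Since $\gamma<1$, the slope of $f_i$ on $[u_i,u]$ is $\sigma$, and that of $f_{i+1}$ on $[u,u_{i+1}]$ is $\sigma+1$. Hence
\begin{align*}
F_\tau(i,u)&=f_i(u_i)+(\sigma-\tau)(u-u_i),\\
F_\tau(i+1,u)&=f_{i+1}(u_{i+1})+(\tau-\sigma-1)(u_{i+1}-u).
\end{align*}
One of the integers $\sigma-\tau$ and $\tau-\sigma-1$ is nonnegative, so
\begin{equation}\label{bracket}
\max\{F_\tau(i,u),F_\tau(i+1,u)\}\geq\psi(e).
\end{equation}

In both parts, piecewise linearity lets us assume that $u$ is an integer or an endpoint of its range. The endpoint $u=u_k$ is already settled.

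(i) If $u\geq n\gamma$, which includes $u=u_n$, then $F_n$ is nonincreasing in its first argument by \eqref{step}. For $u=u_n$, compare with $F_n(n,u_n)$. For an integer $u$, apply \eqref{bracket} with some $i\geq k$. If instead $u<n\gamma$, then $u$ is an integer with $u_u\leq u_k\leq u\leq k$. Thus $u\geq j$, and \eqref{step} gives $F_n(k,u)\geq F_n(u,u)\geq\psi(e)$.

(ii) If $T\geq n+n_r-1$, every slope of $f_k$ on $[0,k]$ is at most $T$, so the minimum is at $u=u_k$. If $\alpha=1$, the range is the single point $u_k$. Finally, suppose $T\gamma\geq n-1$. Every candidate $u<u_k$ satisfies $u\leq n-1$, so $F_T$ is nondecreasing in its first argument. For $u=u_j$, compare with $F_T(j,u_j)$. For an integer $u$, apply \eqref{bracket} with some $i<k$.
\end{proof}

\begin{lemma}[Single-Block Tail]\label{tail}
Let $T\geq n$ satisfy \eqref{delay}, let $0\leq e\leq n\alpha$, and let $t=\rho^e$. Then
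\begin{equation*}
\E\left[\one(w\geq t)\min\{1,N/t\}^T\right]\dle\rho^{-\psi(e)}.
\end{equation*}
If $T\geq n+n_r-1$, the same holds with $\bar w$ in place of $w$. In particular, $\Pr(N\geq t)\dle\rho^{-\psi(e)}$.
\end{lemma}

\begin{proof}
We may assume $e>0$ and $n\alpha-e<n_r$, since otherwise $\psi(e)=0$. Discard the events $\|H\|>\log\rho$ and $\det(I+\rho H^\dagger H)\leq\rho^{n-u_n}$. The first has superpolynomially small probability, and the second has probability $\dle\rho^{-D_n(n\alpha-e)}\leq\rho^{-\psi(e)}$.

For a rational $V$ of dimension $k$, define $u\leq k$ by $\det(I+\rho H_V^\dagger H_V)=\rho^{k-u}$. Then $v(V)/t\doteq\rho^{u-u_k}$. We first locate $u$ when $V=V_E$. Fischer's determinant inequality gives
\begin{equation*}
\rho^{n-u_n}<\det(I+\rho H^\dagger H)\dle\rho^{k-u}\rho^{n-k},
\end{equation*}
so $u\leq u_n+o(1)$.

Each $b_i$ lies between $\rho^{-\gamma-o(1)}$ and $M$. If $w\geq t$, then at least $j$ of them exceed one. Hence $k\geq j$ and $v(V)\dge t\rho^{-(k-j)\gamma}$, that is, $u\geq u_j-o(1)$. If only $\bar w\geq t$ is known, we still have $k\geq j$ and $u\geq-o(1)$.

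By (F2), $N/t\lesssim\rho^{u-u_k+o(1)}/h(V_E)$ and $h(V_E)\lesssim M^n$. We bound the expectation by summing over all candidates for $V_E$. The law of $u$ depends only on $k$, so we may sum over $V$ before averaging over $u$. Since $T\geq n$, (F3) and a sum over $O(\log\rho)$ dyadic ranges of height give
\begin{equation*}
\sum_{h(V)\lesssim M^n}\min\left\{1,\frac{y}{h(V)}\right\}^T\dle
\begin{cases}y^n,&y\geq1,\\y^T,&y\leq1.\end{cases}
\end{equation*}
Apply this with $y\doteq\rho^{u-u_k}$. By \eqref{ZT}, the probability that $u$ exceeds $u'\in[0,k]$ is $\dle\rho^{-f_k(u')}$. Splitting the range of $u$ into short intervals, the exponent of the expectation is at least the minimum of $F_n(k,u)$ over $u\geq u_k$ and of $F_T(k,u)$ over $u\leq u_k$, within the ranges just found. Lemma \ref{LP} bounds both minima by $\psi(e)$.

The last assertion follows by taking $T=n+n_r-1$ and using $N\leq w$.
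\end{proof}

We now attach a subscript $\ell$ to the quantities of block $\ell$.

\begin{proposition}[Multiblock Tail]\label{multi}
Let $T\geq n$ satisfy \eqref{delay}, and let $Q=\rho^{q'}$ with $q'>q$. Then
\begin{equation}\label{multieq}
\E\Big[\one\Big(\prod_\ell w_\ell\geq Q\Big)\min\Big\{1,\frac{\prod_\ell N_\ell}{Q}\Big\}^T\Big]\dle\rho^{-d_\lat(r,\alpha)}.
\end{equation}
If $T\geq n+n_r-1$, the same holds with $\bar w_\ell$ in place of $w_\ell$.
\end{proposition}

\begin{proof}
Suppose $\prod w_\ell\geq Q$. Since $1\leq N_\ell\leq w_\ell$, there are $t_\ell\in[1,w_\ell]$ with product $Q$ such that either $t_\ell\leq N_\ell$ for all $\ell$, or $t_\ell\geq N_\ell$ for all $\ell$. In both cases, the minimum in \eqref{multieq} equals $\prod\min\{1,N_\ell/t_\ell\}$.

Round each $t_\ell$ down to an integer power of $\rho^\epsilon$, where $L\epsilon<q'-q$. This cannot decrease the product. It leaves finitely many tuples $t_\ell=\rho^{e_\ell}$, each with $\sum e_\ell>q$, and with $e_\ell\leq n\alpha$ once $\rho$ is large. Sum over the tuples and apply Lemma \ref{tail} to the independent blocks.
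\end{proof}

\subsection{The Upper Bound for QAM}

\begin{proposition}[Sharpness of the Tail]\label{sharp}
Let $M=2\rho^\alpha$, $0\leq e\leq n\alpha$, and $\epsilon>0$. Then $\Pr(N\geq\rho^{e-\epsilon})\dge\rho^{-\psi(e)}$.
\end{proposition}

\begin{proof}
Applying (F2) to coordinate subspaces and using \eqref{ZT} gives the lower bound $\rho^{-\psi_\cut(e)}$. We may thus assume $\eta=\psi_\cut(e)-\psi(e)>0$. Then $e>0$ and $n\alpha-e<n_r$.

The quantity $i(n_r-n\alpha)+ne$ is affine in $i$, and at $i=n$ it is at least $\psi_\cut(e)$. It follows that $n_r>n\alpha$, that $j<n$, and that $\psi(e)=j(n_r-n\alpha)+ne$.

We claim that, for $0\leq s\leq n\alpha-e$,
\begin{equation}\label{growth}
\psi(e+s)\geq\psi(e)+js+\min\{s,\eta\}.
\end{equation}
The column terms grow with slope $n\geq j+1$. A row term with index $i\geq j$ equals $f_i(u_i+s)$, and $f_i$ has slope $n_r-i+2\lceil u\rceil-1$ at a nonintegral point $u>u_i$. We have $u_i>j-1$ and $i-u_i<n_r$, so this slope is at least $\lceil u\rceil\geq j$. Each row term starts at least $\eta$ above $\psi(e)$, which proves \eqref{growth}.

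Let $t=\rho^e$ and $E'=t^{-1/(2j)}E$. Let $K$ count the linearly independent $j$-tuples of points in $E'\cap\G^n$. Put $P=\rho^{\alpha-e/j}\geq1$. There are $\gtrsim P^{nj}$ independent tuples in $\G^n$ whose vectors have squared norm at most $P$. Such a tuple, with span $V$, lies in $E'$ whenever $\|H_V\|^2\leq1/\rho$. This has probability $\asymp\rho^{-jn_r}$, and therefore
\begin{equation*}
\E K\gtrsim P^{nj}\rho^{-jn_r}=\rho^{-\psi(e)}.
\end{equation*}

If $K\geq1$, then $m_1,\dots,m_j\leq t^{-1/(2j)}$. By (F1), $N\geq ct\,|E'\cap\G^n|$ for a constant $c>0$. Thus
\begin{equation*}
K\leq|E'\cap\G^n|^j\,\one(K\geq1)\lesssim(N/t)^j\,\one(N\geq ct).
\end{equation*}
Fix $\epsilon'>0$. By Lemma \ref{tail} and \eqref{growth}, the event $N\geq t\rho^{\epsilon'}$ contributes $\dle\rho^{-\psi(e)-\min\{\epsilon',\eta\}}$ to the expectation of the right-hand side. This is negligible compared with $\E K$. Hence $\Pr(N\geq ct)\dge\rho^{-\psi(e)-j\epsilon'}$, and $\epsilon'$ is arbitrary.
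\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(b)]
Fix $e_\ell$ with $\sum e_\ell>q$. By Proposition \ref{sharp}, for some $\epsilon>0$ we have $\prod N_\ell\geq\rho^{q+\epsilon}$ with probability $\dge\rho^{-\sum\psi(e_\ell)}$. Condition on this event.

Write each codeword as $c\rho^{-\alpha/2}Z$ with $Z\in\G^{n\times LT}$. Let $\mathcal E$ be the set of matrices over $\G$ whose columns in block $\ell$ lie in $E_\ell$, so that $|\mathcal E|\geq\rho^{T(q+\epsilon)}$. All translates $Z+\mathcal E$ lie in a set of $O(\rho^{LTn\alpha})$ points. If two translates meet, their codewords collide. So only $O(\rho^{LTr-T\epsilon})$ codewords, a vanishing fraction, fail to collide.
\end{proof}

\section{Code Construction}\label{S-code}

\subsection{Background on Division Algebra Lattices}

\begin{theorem*}[Non-Vanishing Determinants \cite{Lu,VL}]
For all $T$ and $L$, there is a lattice $\Lambda\subset(\C^{T\times T})^L$ of real rank $2LT^2$ such that $\prod_\ell|\det\lambda_\ell|\geq1$ for every nonzero $\lambda\in\Lambda$.
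\end{theorem*}

One may take an order in a central division algebra of degree $T$ over a totally complex number field of degree $2L$.

Assume $T\geq n$. Let $\lambda^{\mathsf u}$ consist of the upper $n$ rows of each block of $\lambda$, and $\lambda^{\mathsf l}$ of the lower $T-n$ rows. Fischer's inequality shows that, for nonzero $\lambda\in\Lambda$ with $\|\lambda^{\mathsf l}\|\lesssim1$,
\begin{equation}\label{nvd}
\prod_\ell\det\big(\lambda_\ell^{\mathsf u}(\lambda_\ell^{\mathsf u})^\dagger\big)\gtrsim1.
\end{equation}

\subsection{Rounded Division Algebra Codes}

Fix a basis of $\Lambda$. Rounding coordinates in this basis sends any point of $(\C^{T\times T})^L$ to a lattice point within a fixed distance $R_0$.

\begin{definition}[Rounded Code]
Let $0<r'<r$, $q'=L(n\alpha-r')$, $Q=\rho^{q'}$, and $\theta=Q^{1/(2nL)}$. Choose $g_1,\dots,g_L\in\C^{T\times T}$ independently and uniformly subject to $\|g_\ell-I\|\leq\frac12$. A message is a matrix $U\in\G^{n\times LT}$ whose entries have modulus at most $\rho^{r'/(2n)}$. It is encoded as follows.
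\begin{itemize}
\item Append zero rows to $3R_0U$ and round the result to $\lambda\in\Lambda$.
\item Round each entry of $\theta\lambda^{\mathsf u}g$ to $\G$, obtaining $Z$.
\item Transmit $X=c\rho^{-\alpha/2}Z$.
\end{itemize}
\end{definition}

There are $\asymp\rho^{LTr'}$ messages, and $U$ is recovered from $\lambda$ by rounding. Since $\|Z\|\lesssim\rho^{\alpha/2}$, a small constant $c$ meets the power constraint.

Fix a constant $C$. Call $\Delta\in\G^{n\times LT}$ \emph{active} if some nonzero $\mu\in\Lambda$ satisfies
\begin{equation}\label{active}
\|\Delta-\theta\mu^{\mathsf u}g\|\leq C,\qquad\|\mu^{\mathsf l}\|\leq C.
\end{equation}
For large $C$, the difference of the matrices $Z$ of any two messages is active. The next lemma shows that active matrices are as rare as the differences of a random code, and that those of small determinant never occur.

\begin{lemma}[Active Differences]\label{ens}
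Let $J=\prod_\ell\det(I+\Delta_\ell\Delta_\ell^\dagger)$. Uniformly in $\Delta$, the probability over $g$ that $\Delta$ is active is $\lesssim Q^{-T}$. It is zero unless $J\gtrsim Q$.
\end{lemma}

\begin{proof}
Let $A_\ell=(I+\Delta_\ell\Delta_\ell^\dagger)^{1/2}$, and let $\mathcal S$ be the set of nonzero $\mu$ that satisfy \eqref{active} for some admissible $g$. Consider the images $\xi=\theta A^{-1}\mu^{\mathsf u}$ of the points of $\mathcal S\cup\{0\}$. They are bounded, because $A^{-1}$, $A^{-1}\Delta$, and $g^{-1}$ are bounded.

By \eqref{nvd}, the difference $\xi$ of the images of two distinct points satisfies
\begin{equation*}
\|\xi\|^{2nL}\geq\prod_\ell\det(\xi_\ell\xi_\ell^\dagger)\gtrsim Q/J.
\end{equation*}
Hence $\mathcal S$ is empty unless $J\gtrsim Q$. In that case, a packing bound in real dimension $2nLT$ gives $|\mathcal S|\lesssim(J/Q)^T$.

Fix $\mu\in\mathcal S$, and let $\sigma_{\ell,i}$ be the singular values of $\theta\mu_\ell^{\mathsf u}$. After a unitary rotation, \eqref{active} confines the $i$th row of $g_\ell$ to a ball of radius $C/\sigma_{\ell,i}$ in $\C^T$, for each $i\leq n$. Its probability is therefore $\lesssim\prod_{\ell,i}(1+\sigma_{\ell,i}^2)^{-T}$.

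Since \eqref{active} holds for some $g$, we have $J\lesssim\prod_{\ell,i}(1+\sigma_{\ell,i}^2)$. The probability is thus $\lesssim J^{-T}$, and summing over $\mathcal S$ completes the proof.
\end{proof}

In particular, $\Delta=0$ is not active for large $\rho$, so distinct messages have distinct codewords.

\section{Decoding}\label{S-dec}

We rely on LLL reduction followed by Babai's nearest plane algorithm \cite{LLL,Babai}. For a lattice of rank $m$, this finds a point whose squared distance to a given target is within a factor $2^m$ of the minimum. The number of arithmetic operations is polynomial in the dimension and linear in the logarithm of the condition number of the basis; see \cite{JE}.

Our decoders declare an error if $\|H\|>\log\rho$. This event and the event $\|W\|>\log\rho$ have superpolynomially small probability, and we exclude both below.

\subsection{Decoding the Rounded Codes}

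A rounded code is not a lattice code. We therefore search over pairs $(Z,\lambda)\in\G^{n\times LT}\times\Lambda$, approximately minimizing
\begin{multline}\label{metric}
\frac{\|Y-c\rho^{(1-\alpha)/2}HZ\|^2}{\log^2\rho}+\frac{\|Z\|^2}{\rho^\alpha}\\
+\|Z-\theta\lambda^{\mathsf u}g\|^2+\|\lambda^{\mathsf l}\|^2.
\end{multline}
The message is read from $\lambda$ alone. This is a closest vector problem of fixed dimension whose condition number is polynomial in $\rho$, so decoding takes $O(\log\rho)$ operations.

\begin{theorem}[Achievability]\label{ach}
Let $T\geq n$ satisfy \eqref{delay}. With this decoder, the error probability of the rounded code, averaged over $g$, is $\dle\rho^{-d_\lat(r,\alpha)}$.
\end{theorem}

\begin{proof}
The transmitted pair makes \eqref{metric} bounded, and hence so does the decoded pair. If an error occurs, their difference $(\Delta,\mu)$ has $\mu\neq0$ and satisfies \eqref{active} for a constant $C$. It also satisfies
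\begin{equation}\label{close}
\|\Delta\|^2\lesssim\rho^\alpha,\qquad\rho\|H\Delta\|^2\lesssim\rho^\alpha\log^2\rho.
\end{equation}
With $M=\rho^\alpha\log^3\rho$, the columns of each $\Delta_\ell$ thus lie in $E_\ell$.

For fixed $H$, there are $\prod N_\ell^T$ such matrices $\Delta$. By Lemma \ref{ens} and \eqref{detw}, none is active unless $\prod w_\ell\geq Q$, provided $C_0$ is large enough. By Lemma \ref{ens} again, the probability that one of them is active is $\lesssim(\prod N_\ell/Q)^T$. Proposition \ref{multi} completes the proof.
\end{proof}

By Markov's inequality, all but a fraction $1/\log\rho$ of the choices of $g$ achieve the same exponent. Letting $r'$ increase to $r$ sufficiently slowly with $\rho$ produces a QAM $(r,\alpha)$-scheme with diversity gain $d_\lat(r,\alpha)$. This completes the proof of Theorem \ref{main}.

\subsection{Application to Codes from Sum-Rank Codes}

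Let $p=|\Pi|^2>L$ be prime, with $\Pi\in\G$. The SRA and SRB constructions of \cite{SK} start from an $\mathbb F_p$-linear code $\mathcal C\subseteq\mathbb F_p^{n\times LT}$ in which the ranks of the blocks of any nonzero codeword sum to at least $d$. They transmit the scaled least residues modulo $\Pi$. In the SRA case, $T\geq n$ and $|\mathcal C|=p^{T(Ln-d+1)}$.

To decode, search the lattice $\{Z\in\G^{n\times LT}\mid Z\bmod\Pi\in\mathcal C\}$ using the first two terms of \eqref{metric}, with $p$ in place of $\rho^\alpha$. The output is $Z\bmod\Pi$. The operation count is polynomial in $n$, $n_r$, $T$, $L$, $\log p$, and $\log\rho$.

\begin{theorem}[Sum-Rank Codes]\label{sra}
\hfill
\begin{itemize}
\item[(i)] For any fixed SRA or SRB code over a Gaussian or Eisenstein integer constellation, this decoder achieves diversity gain $n_rd$, as ML decoding does.
\item[(ii)] Let $T\geq n+n_r-1$, $p\asymp\rho^\alpha$, and $r=\alpha(n-(d-1)/L)\leq n_r$. Multiply each block of the SRA code $\mathcal C$ on the right by an independent uniform element of $\mathrm{GL}_T(\mathbb F_p)$. The average error probability of this decoder is then $\dle\rho^{-d_\lat(r,\alpha)}$.
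\end{itemize}
\end{theorem}

\begin{proof}
An error produces a lattice point $\Delta$ that is nonzero modulo $\Pi$ and satisfies \eqref{close} with $p$ in place of $\rho^\alpha$. Reduction modulo $\Pi$ cannot increase rank, so the complex ranks of the $\Delta_\ell$ sum to at least $d$.

(i) Only finitely many $\Delta$ satisfy the first bound in \eqref{close}. Each satisfies the second with probability $\dle\rho^{-n_rd}$. The same argument applies to the Eisenstein integers.

(ii) Here $q=(d-1)\alpha$. Let $\Delta\bmod\Pi$ be nonzero, with block ranks summing to $k$. It can belong to the code only if $k\geq d$.

Undoing the random multiplications sends it to a uniformly random matrix with the same column spaces. There are $\gtrsim p^{Tk}$ such matrices. At most $p^{T(k-d+1)}$ of them belong to $\mathcal C$, because, in coordinates on these column spaces, deleting $d-1$ of the $k$ rows is injective on $\mathcal C$. So $\Delta$ lies in the lattice with probability $\lesssim\rho^{-Tq}$.

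Take $M=\rho^\alpha\log^3\rho$ and $Q=\rho^{q+\epsilon}$ with $0<\epsilon<\alpha$. An error requires $\sum_\ell\dim V_{E_\ell}\geq d$, and hence $\prod\bar w_\ell\geq Q$. The average error probability is therefore at most a constant times $\rho^{T\epsilon}$ times the left-hand side of \eqref{multieq} with $\bar w_\ell$ in place of $w_\ell$. Let $\epsilon\to0$.
\end{proof}

The multiplications in part (ii) only change the basis of $\mathbb F_{p^T}$ used to represent each block, and they preserve sum-rank distance. The resulting codes are thus exactly rate--diversity optimal at every SNR, and they also attain the QAM curve of Theorem \ref{main}.

\section{Concluding Remarks}\label{S-end}

The rate--diversity and diversity--multiplexing tradeoffs are two edges of a single surface, and for $n_r\geq n_t$ all of that surface can be reached with QAM and lattice reduction. Our results concern SNR exponents. The constants hidden in them can grow exponentially with the code dimensions, and we make no claim about performance at practical SNRs. Three questions remain.

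1) Is $d_\lat$ attainable at minimal delay when $1/n_t<\alpha<1$ and $n_r\geq2$? Rounding can turn a well-separated pair of CDA codewords into a pair whose difference is nearly singular, and this is the reason for condition \eqref{delay}.

2) For $n_r<n_t$, how does the optimum over all constellations move toward $d_\cut$ as the delay grows from $n_t$?

3) Can the random matrices $g_\ell$ be replaced by explicit ones?

\begin{thebibliography}{99}
\bibitem{TSC} V.~Tarokh, N.~Seshadri, and A.~R. Calderbank, ``Space-time codes for high data rate wireless communication: Performance criterion and code construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.
\bibitem{EH} H.~El Gamal and A.~R. Hammons, ``On the design of algebraic space-time codes for MIMO block-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{LK} H.-F. Lu and P.~V. Kumar, ``A unified construction of space-time codes with optimal rate-diversity tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
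\bibitem{ZT} L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{SK} M.~Shehadeh and F.~R. Kschischang, ``Space--time codes from sum-rank codes,'' arXiv:2103.04976, 2021.
\bibitem{Elia} P.~Elia, K.~R. Kumar, S.~A. Pawar, P.~V. Kumar, and H.-F. Lu, ``Explicit space-time codes achieving the diversity-multiplexing gain tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{Lu} H.-F. Lu, ``Constructions of multiblock space-time coding schemes that achieve the diversity-multiplexing tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{Chuang} A.~Chuang, A.~Guill\'en i F\`abregas, L.~K. Rasmussen, and I.~B. Collings, ``Optimal throughput-diversity-delay tradeoff in MIMO ARQ block-fading channels,'' arXiv:cs/0701126, 2007.
\bibitem{MP} U.~Mart\'inez-Pe\~nas, ``Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring,'' \emph{J. Algebra}, vol.~504, 2018.
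\bibitem{TV} S.~Tavildar and P.~Viswanath, ``Approximately universal codes over slow-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{Allerton} P.~Elia et al., ``Diversity-multiplexing tradeoff analysis of a few algebraic space-time constructions,'' in \emph{Proc. Allerton Conf.}, 2004.
\bibitem{HV} J.~Harshan and E.~Viterbo, ``Integer space-time block codes for practical MIMO systems,'' \emph{IEEE Wireless Commun. Lett.}, vol.~2, 2013.
\bibitem{TVZ} D.~N.~C. Tse, P.~Viswanath, and L.~Zheng, ``Diversity-multiplexing tradeoff in multiple-access channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, 2004.
\bibitem{Stein} E.~M. Stein, ``Note on the class $L\log L$,'' \emph{Studia Math.}, vol.~32, 1969.
\bibitem{Loeliger} H.-A. Loeliger, ``Averaging bounds for lattices and linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{JE} J.~Jald\'en and P.~Elia, ``DMT optimality of LR-aided linear decoders for a general class of channels, lattice designs, and system models,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
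\bibitem{Puchinger} S.~Puchinger, S.~Stern, M.~Bossert, and R.~F.~H. Fischer, ``Space-time codes based on rank-metric codes and their decoding,'' in \emph{Proc. ISWCS}, 2016.
\bibitem{BHW} U.~Betke, M.~Henk, and J.~M. Wills, ``Successive-minima-type inequalities,'' \emph{Discrete Comput. Geom.}, vol.~9, 1993.
\bibitem{Schmidt} W.~M. Schmidt, ``On heights of algebraic subspaces and diophantine approximations,'' \emph{Ann. of Math.}, vol.~85, 1967.
\bibitem{VL} R.~Vehkalahti and L.~Luzzi, ``The DMT of real and quaternionic lattice codes and DMT classification of division algebra codes,'' arXiv:2102.09910, 2021.
\bibitem{LLL} A.~K. Lenstra, H.~W. Lenstra, and L.~Lov\'asz, ``Factoring polynomials with rational coefficients,'' \emph{Math. Ann.}, vol.~261, 1982.
\bibitem{Babai} L.~Babai, ``On Lov\'asz' lattice reduction and the nearest lattice point problem,'' \emph{Combinatorica}, vol.~6, 1986.
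\end{thebibliography}

\end{document}
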